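\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[totalwidth=450pt,totalheight=650pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\vs}{\varsigma}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

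\title{Multi-parameter singular Radon transforms:\\ a Hilbert space proof of the $L^2$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Street's theorem on the $L^2$ boundedness of operators
\[
f\mapsto \psi(x)\int f(\gamma_t(x))K(t)\,dt,
\]
where $K$ is a multi-parameter singular kernel. The proof needs no Frobenius theorem, no scaling charts, no equivalence of curvature conditions, and no estimates for transported measures. It rests on one principle, proved by induction on the length of a bracket: if two functions are regular along two families of vector fields, then high frequencies in the directions of the Lie brackets contribute little to their inner product. One application of this principle shows that each dyadic piece of the operator is smoothing. A second shows that the pieces are almost orthogonal.
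\end{abstract}

\tableofcontents

\section{Introduction}
Our aim is to give a short proof of the main theorem of Street \cite{St12}, which asserts the $L^2$ boundedness of
\begin{equation}\label{EqnIntro}
Tf(x)=\psi(x)\int f(\gamma_t(x))K(t)\,dt.
\end{equation}
Here $\gamma_t$ is a smooth family of local diffeomorphisms of $\R^n$, indexed by small $t\in\R^N$, with $\gamma_0$ the identity, and $\psi$ is a cutoff. The singularities of $K$ are adapted to a family of dilations with several parameters; product kernels and flag kernels are the standard examples. The theorem extends the $L^2$ part of the work of Christ, Nagel, Stein, and Wainger \cite{CNSW}, where $K$ is a Calder\'on-Zygmund kernel.

In \cite{St12}, $T$ is split into dyadic pieces, which are shown to be almost orthogonal by means of four tools:
\begin{itemize}
\item the quantitative Frobenius theorem of \cite{St11}, which supplies uniform charts on the leaves of a singular foliation;
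\item a uniform version of the theorem in \cite{CNSW} that a bracket condition is equivalent to the finite order vanishing of a Jacobian;
\item the regularity theory in \cite{CNSW} for measures transported by maps with such a Jacobian;
\item a $T^*T$ iteration, followed by interpolation between $L^1$ and $L^\infty$.
\end{itemize}
Every earlier proof known to us follows this route. We keep the decomposition and replace all four tools by an inequality for unitary flows, Proposition \ref{PropKey}. Beyond calculus and Gronwall's inequality, we use only the spectral theorem and the Cotlar-Stein lemma.

Sections \ref{SecKernels} and \ref{SecSurfaces} contain the definitions, and Section \ref{SecResults} the statement. After fixing notation in Section \ref{SecNotation}, we outline the argument in Section \ref{SecOutline}. The proof occupies Sections \ref{SecSurfacesII}--\ref{SecCompletion}. The definition of the kernels in \cite{St12} carries one tacit convention, which we make explicit; Section \ref{SecKernelsII} shows that the theorem is false without it.

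\subsection{Past work}
The one-parameter theory is due to \cite{CNSW}, where the problem is lifted to a nilpotent group. Greenblatt \cite{Gr} gave a treatment without lifting in codimension one. The multi-parameter theory is surveyed in \cite{SS11} and extended to $L^p$ in \cite{SS13}; we do not treat $L^p$ here. Smoothing estimates related to our Proposition \ref{PropOneScale} appear in \cite{CNSW} and \cite{St15}, where they depend on the tools listed above. From \cite{St12} we take the idea of comparing the scales $j$ and $k$ at the scale $j\wedge k$, and the observation that pure powers make this possible. The passage to the space of pairs $(t,y)$ in Section \ref{SecOneScale} is the double fibration of \cite[Section 9.5]{CNSW}.

The ingredients of Section \ref{SecGeneral} are classical. H\"older norms along flows, commutators of flows, and smoothing by averages along flows come from H\"ormander \cite{Ho}. An induction on brackets which loses a fixed fraction of the gain at each step is familiar from Kohn \cite{Ko}. Our inductive step combines the conjugation argument of Mautner \cite{Ma} with the differencing inequality of van der Corput \cite{vdC}. The conclusion is in the spirit of compensated compactness and velocity averaging, as developed by microlocal methods in \cite{Ge,GG}; for a recent averaging lemma proved by iteration, see \cite{AGV}. We have not found Theorem \ref{ThmGeneral}, or its use for \eqref{EqnIntro}, in the literature.

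\section{Kernels}\label{SecKernels}
Let $\sA\subseteq[0,1]^\nu$ be closed under coordinatewise maxima. Then
\[
\sJ=\{j\in\N^\nu:2^{-j}\in\sA\}
\]
is closed under the coordinatewise minimum $j\wedge k$. Fix nonzero $e_1,\ldots,e_N\in[0,\infty)^\nu$, and for $t\in\R^N$ put
\[
2^jt=(2^{j\cdot e_1}t_1,\ldots,2^{j\cdot e_N}t_N),\qquad
\vs^{(2^j)}(t)=2^{j\cdot(e_1+\cdots+e_N)}\vs(2^jt).
\]
We write $B^N(a)=\{t:|t|<a\}$, and $dt_I$ for integration in the variables $t_i$, $i\in I$.

Given $C\geq1$ and $j\in\sJ$, we use the following terms for indices $\mu,\mu'\in\{1,\ldots,\nu\}$. Call $\mu$ \emph{minimal} if no $k\in\sJ$ has $k_\mu<j_\mu$. Write $\mu\preceq\mu'$ if
\[
j_\mu-k_\mu\leq C(j_{\mu'}-k_{\mu'})\quad\text{for all }k\in\sJ\text{ with }k_\mu<j_\mu.
\]
Call $\mu$ \emph{terminal} if $\mu\preceq\mu'$ implies $\mu'\preceq\mu$. Let $I(\mu)$ consist of those $i$ for which $e_i^{\mu'}\neq0$ for some $\mu'$ with $\mu\preceq\mu'\preceq\mu$.

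\begin{defn}[{\cite[Section 4.2]{St12}}]\label{DefnKernel}
The class $\sK(N,e,a,\sA)$ consists of the distributions $K=\sum_{j\in\sJ}\vs_j^{(2^j)}$, where $\{\vs_j\}$ is bounded in $C_0^\infty(B^N(a))$ and, for some $C\geq1$ and every $j$,
\[
\int\vs_j(t)\,dt_{I(\mu)}=0\quad\text{whenever $\mu$ is terminal and not minimal.}
\]
It is understood that, for this $C$ and every $j$,
\begin{equation}\label{EqnChain}
\text{each non-minimal index begins a chain $\mu_0\preceq\mu_1\preceq\cdots$ which reaches a terminal index.}
\end{equation}
\end{defn}

Property \eqref{EqnChain} is taken for granted in \cite[Section 15 and Lemma 16.1]{St12}. It is automatic for product and flag kernels; see Section \ref{SecKernelsII}. We use the cancellation only through the next lemma.

\begin{lemma}\label{LemmaCancel}
There is $c>0$ with the following property. If $j,k\in\sJ$, $k\leq j$, and $k\neq j$, then for some $I\subseteq\{1,\ldots,N\}$,
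\[
\int\vs_j\,dt_I=0,\qquad (j-k)\cdot e_i\geq c|j-k|_\infty\quad(i\in I).
\]
\end{lemma}
\begin{proof}
Choose $\mu_0$ with $j_{\mu_0}-k_{\mu_0}=|j-k|_\infty$. A chain of fewer than $\nu$ steps leads from $\mu_0$ to a terminal $\mu$. If $\mu\preceq\mu'$, then $j_{\mu'}-k_{\mu'}\geq C^{-\nu}|j-k|_\infty>0$. In particular, $\mu$ is not minimal. Take $I=I(\mu)$, and let $c$ be $C^{-\nu}$ times the least nonzero component of the $e_i$.
\end{proof}

Taking $k$ to be the least element of $\sJ$, we see that the series for $K$ converges absolutely against every smooth function.

\section{Surfaces}\label{SecSurfaces}
Let $K_0\Subset\Omega'\Subset\Omega''\Subset\Omega\subseteq\R^n$, with $K_0$ compact and the other sets open. Let $\gamma:B^N(\rho)\times\Omega''\to\Omega$ be smooth, with $\gamma_0(x)=x$. After shrinking $\rho$ and $\Omega''$, each $\gamma_t$ is a diffeomorphism onto a neighborhood of $\overline{\Omega'}$, and $\gamma_t(K_0)\subset\Omega'$. Set
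\[
W(t,y)=\frac{d}{ds}\Big|_{s=1}\gamma_{st}\circ\gamma_t^{-1}(y)\sim\sum_{\alpha\neq0}t^\alpha X_\alpha(y),
\qquad \deg\alpha=\sum_i\alpha_ie_i.
\]
Here $st$ is the usual scalar multiple. We call $\alpha$ a \emph{pure power} if $\deg\alpha$ has exactly one nonzero component.

We assume that there are vector fields $X_1,\ldots,X_q$, with degrees $d_1,\ldots,d_q\in[0,\infty)^\nu$, satisfying (A1) and (A2) below.

\begin{itemize}
\item[(A1)] For some $q_0\leq q$, each $(X_l,d_l)$ with $l\leq q_0$ equals $(X_\alpha,\deg\alpha)$ for a pure power $\alpha$. Every $X_l$ has the form $[X_{l_1},[X_{l_2},\ldots,X_{l_p}]]$ with $l_1,\ldots,l_p\leq q_0$ and $d_l=d_{l_1}+\cdots+d_{l_p}$.
\end{itemize}
For $j\in\sJ$, write
\[
Z^j_l=2^{-j\cdot d_l}X_l,\qquad\gamma^j_t=\gamma_{2^{-j}t},\qquad W^j(t)=W(2^{-j}t).
\]
\begin{itemize}
\item[(A2)] There are $\tau,\rho_1>0$ such that the following holds for all $j\in\sJ$ and $x\in K_0$. Whenever $b:[0,1]\to\R^q$ is measurable and $\|b\|_\infty<\tau$, the equation
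\[
y'=\sum_lb_l(s)Z^j_l(y),\qquad y(0)=x,
\]
has a solution $y:[0,1]\to\Omega'$. Let $\sB_j(x)$ be the Carnot-Carath\'eodory ball formed by the endpoints $y(1)$. On $\sB_j(x)$, for $|t|<\rho_1$,
\[
[Z^j_i,Z^j_l]=\sum_mc_{il}^mZ^j_m,\qquad W^j(t)=\sum_lc_l(t,\cdot)Z^j_l.
\]
For each word $\beta$ and multi-index $\alpha$, the functions $(Z^j)^\beta c_{il}^m$ and $(Z^j)^\beta\partial_t^\alpha c_l$ are continuous, and are bounded uniformly in $j$ and $x$.
\end{itemize}
The coefficients may depend on $j$ and $x$, and need only be defined on the ball. They are differentiated along integral curves of the $Z_l^j$, which remain in the ball for short times.

\begin{rmk}
These are the assumptions of \cite[Sections 5 and 6]{St12}, restricted to dyadic scales. In the language used there, the pure powers generate a finite list which controls $\gamma$. If $\tau_1\leq1$ is the radius in that definition of control, one may take $\tau=\min_l\tau_1^{|d_l|_1}$.
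\end{rmk}

\section{Statement of results}\label{SecResults}
Assume that $\gamma$ satisfies (A1) and (A2). The following are Theorems 7.1 and 7.2 of \cite{St12}.

\begin{thm}\label{ThmFirst}
Let $\psi\in C_0^\infty(\operatorname{int}K_0)$. If $a>0$ is small enough, then \eqref{EqnIntro} is bounded on $L^2(\R^n)$ for all $K\in\sK(N,e,a,\sA)$.
\end{thm}

\begin{thm}\label{ThmMain}
There is $a>0$ with the following property. For all $\psi_1,\psi_2\in C_0^\infty(\operatorname{int}K_0)$, $\kappa\in C^\infty(B^N(a)\times\Omega'')$, and $K\in\sK(N,e,a,\sA)$, the operator
\[
Tf(x)=\psi_1(x)\int f(\gamma_t(x))\psi_2(\gamma_t(x))\kappa(t,x)K(t)\,dt
\]
is bounded on $L^2(\R^n)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{ThmFirst} given Theorem \ref{ThmMain}]
Use $\psi_1=\psi$, $\kappa=1$, and a cutoff $\psi_2$ equal to $1$ near $\supp\psi$. For small $a$, the factor $\psi_2(\gamma_t(x))$ has no effect.
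\end{proof}

\section{Basic notation}\label{SecNotation}
Unmarked norms are $L^2$ norms or $L^2$ operator norms. Vector fields are real and smooth. For a list $Z=(Z_l)$ we put $|Zf|=(\sum_l|Z_lf|^2)^{1/2}$. Constants in $\lesssim$ and $\approx$ never depend on the scales $j,k$.

If $V$ is a compactly supported vector field on $\R^m$, with flow $\phi_s$, set
\[
\hV=V+\tfrac12\operatorname{div}V,\qquad e^{s\hV}u=(\det D\phi_s)^{1/2}\,u\circ\phi_s.
\]
Then $e^{s\hV}$ is a unitary group which preserves $C_0^\infty$, and on that space its generator is $\hV$. Direct computation gives $[\hU,\hV]=\widehat{[U,V]}$.

If $\Lambda\geq1$ is self-adjoint, $\Pi_\lambda$ denotes its spectral projection onto $[\lambda,\infty)$.

\section{Informal outline of the proof}\label{SecOutline}
Let $T_j$ be the operator obtained by putting $\vs_j^{(2^j)}$ in place of $K$. To estimate $T_k^*T_j$, we measure frequency with the fields $Z^{j\wedge k}$. Cancellation disposes of the low frequencies at once. The work is to show that the high frequencies contribute little.

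The mechanism is visible for $X=\partial_x$ and $Y=\partial_y+x\partial_z$ on $\R^3$. Let $F=e^{iz/h}\varphi$, with $\varphi$ a bump function. Thus $F$ is regular along $X$ and oscillates along $[X,Y]$. If $G$ is regular along $Y$, then $\ip FG$ hardly changes when $F$ is moved a short time $s$ along $Y$. But this motion essentially multiplies $F$ by $e^{isx/h}$. Translates whose times differ by much more than $h$ are therefore almost orthogonal. Their average is small, and hence so is $\ip FG$.

Section \ref{SecGeneral} turns this into a theorem: if $A$ is smoothing along a list $\sX$ and $B$ along a list $\sY$, then $B^*A$ is smoothing along the brackets of $\sX\cup\sY$. We apply it twice.
\begin{enumerate}
\item We factor $T_j=B^*A$ through functions of $(t,y)$, with $\sX$ the fields $\partial_{t_i}$ and $\sY$ the single field $t\cdot\partial_t+W^j$. The brackets include the $t$-derivatives of $W^j$. Thus $T_j$ and $T_j^*$ are smoothing along $Z^j$.
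\item We take $A=T_j$ and $B=T_k$, or their adjoints, with $\sX=Z^j$ and $\sY=Z^k$. The brackets include $Z^{j\wedge k}$, because the generators are pure powers.
\end{enumerate}

\section{Surfaces revisited}\label{SecSurfacesII}
Here we extract three pointwise statements from (A1) and (A2). The constants depend only on the data of Section \ref{SecSurfaces}. We drop the superscript $j$ from $Z$, $W$, and $\gamma$.

Let $D_j$ be the closure of $\bigcup_{x\in K_0}\sB_j(x)$, so that $K_0\subseteq D_j\subseteq\overline{\Omega'}$. A vector field $V$, depending on $j$ and perhaps on other parameters, is \emph{dominated} if, for a constant $C$ independent of these,
\[
V(y)\in\Big\{\sum_lb_lZ_l(y):|b|\leq C\Big\}\quad\text{for every }y\in D_j.
\]
This implies $|Vf|\leq C|Zf|$ on $D_j$. The sets above are compact and convex, so averages of dominated fields are dominated.

\begin{lemma}\label{LemmaDom}
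Every iterated bracket of the fields $Z_l$ and $\partial_t^\alpha W(t)$, $|t|<\rho_1$, is dominated.
\end{lemma}
\begin{proof}
Consider the smooth fields which, on each $\sB_j(x)$, equal $\sum b_lZ_l$ with every $Z^\beta b_l$ uniformly bounded. By (A2), this class contains $Z_l$ and $\partial_t^\alpha W(t)$. The bracket of two such fields at a point of the ball involves only their derivatives in the directions $Z_i$. It is therefore given by the usual formula
\[
\Big[\sum_ib_iZ_i,\sum_lb_l'Z_l\Big]=\sum_{i,l}\Big(b_i(Z_ib_l')Z_l-b_l'(Z_lb_i)Z_i+b_ib_l'[Z_i,Z_l]\Big).
\]
By (A2), the class is closed under brackets. Domination passes from the balls to $D_j$ by continuity of the fields and compactness of $\{|b|\leq C\}$.
\end{proof}

By (A1), $X_l$ is an iterated bracket of certain $X_\alpha$. Let $V_l(t)$ be the same bracket of the fields $\partial_t^\alpha W(t)/\alpha!$. Recall that $W$ now means $W^j$, so that $V_l(0)=Z_l$.

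\begin{lemma}\label{LemmaSpan}
If $a$ is small, then $|Zf|\leq2|V(t)f|$ on $K_0$ for $|t|<a$.
\end{lemma}
\begin{proof}
Each $\partial_{t_i}V_l(t)$ is dominated, by Lemma \ref{LemmaDom}. Hence $|V(t)f-Zf|\leq C|t||Zf|$ on $K_0$. Require $Ca\leq\frac12$.
\end{proof}

\begin{lemma}\label{LemmaTransport}
If $a$ is small, $|t|<a$, $x\in K_0$, and $y=\gamma_t(x)$, then for smooth $f$,
\begin{equation}\label{EqnForward}
|Z(f\circ\gamma_t)(x)|\approx|Zf(y)|,\qquad|\nabla_t[f(\gamma_t(x))]|\lesssim|Zf(y)|.
\end{equation}
If $g$ is smooth and $G(t,\cdot)=g\circ\gamma_t^{-1}$, then
\begin{equation}\label{EqnBackward}
|ZG(t,y)|+|\nabla_tG(t,y)|\lesssim|Zg(x)|.
\end{equation}
\end{lemma}
\begin{proof}
The curve $y(s)=\gamma_{st}(x)$, $0\leq s\leq1$, solves $y'=w_s(y)$, where
\[
w_s=s^{-1}W(st)=\int_0^1\sum_it_i(\partial_iW)(\sigma st)\,d\sigma.
\]
By Lemma \ref{LemmaDom}, the fields $[w_s,Z_l]$ and $\partial_{t_i}w_s=(\partial_iW)(st)$ are dominated, and $w_s$ is dominated with constant $Ca$. Require $Ca<\tau$.

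We first check that $y(s)\in D_j$, using Euler's method. Divide $[0,1]$ into $P$ equal intervals, and build a path $y_P$ from $x$ as follows. On the interval beginning at $s_i$, follow a field $\sum b_lZ_l$ with constant coefficients, $|b|\leq Ca$, which equals $w_{s_i}$ at the point $y_P(s_i)$. By induction and (A2), the path exists and stays in $\sB_j(x)$, so such coefficients are available at every step. All the fields are Lipschitz on $\overline{\Omega'}$, and so $y_P'=w_s(y_P)+O(1/P)$. Gronwall's inequality gives $y_P\to y$, whence $y(s)\in D_j$.

Now let $J(s)=D\gamma_{st}(x)$, so that $J'=Dw_s(y(s))J$. Let $\xi$ be the differential of $f\circ\gamma_t$ at $x$, and define
\[
v_l(s)=\xi J(s)^{-1}Z_l(y(s)),\qquad z_i(s)=\xi J(s)^{-1}\partial_{t_i}[\gamma_{st}(x)].
\]
Differentiation gives
\[
v_l'=\xi J^{-1}[w_s,Z_l](y(s)),\qquad z_i'=\xi J^{-1}(\partial_{t_i}w_s)(y(s)).
\]
By domination, $|v'|+|z'|\lesssim|v|$. Hence $|v(s)|\approx|v(1)|$ on $[0,1]$. Since $z(0)=0$, also $|z(1)|\lesssim|v(1)|$. This is \eqref{EqnForward}, because
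\[
v(0)=Z(f\circ\gamma_t)(x),\qquad v(1)=Zf(y),\qquad z(1)=\nabla_t[f(\gamma_t(x))].
\]
For \eqref{EqnBackward}, apply \eqref{EqnForward} to $f=G(t,\cdot)$, and differentiate the identity $G(t,\gamma_t(x))=g(x)$ in $t$.
\end{proof}

We now fix $a<\min(\rho,\rho_1)$ for which these lemmas hold. This is the number in Theorem \ref{ThmMain}. It has been chosen before $\psi_1$, $\psi_2$, $\kappa$, and $K$.

\section{A general $L^2$ theorem}\label{SecGeneral}
This section is independent of the preceding geometry. Let $\sX$, $\sY$, and $E=(E_i)$ be finite lists of compactly supported vector fields on $\R^m$, and put
\[
\|u\|_*=\|u\|+\sum_i\|E_iu\|,\qquad u\in C_0^\infty(\R^m).
\]
Let $\fg$ be the Lie algebra generated by $\sX\cup\sY$. Let $\sL_p$ be the finite list of all brackets $[U_1,[U_2,\ldots,U_i]]$ with $i\leq p$ and entries in $\sX\cup\sY$. By the Jacobi identity, each element of $\fg$ is a linear combination of members of some $\sL_p$.

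All the objects below may depend on a parameter, provided that the lists have fixed lengths and stay in a bounded subset of $C_0^\infty$. An element of $\fg$ then means a fixed Lie polynomial in the entries of $\sX$ and $\sY$. Constants and exponents may depend on this polynomial, but not on the parameter. In particular $\|\hV-V\|\lesssim1$. Our standing assumption is
\begin{itemize}
\item[(H0)] For each $V\in\fg$, $\ \|Vu\|+\sum_i\|[V,E_i]u\|\lesssim\|u\|_*$.
\end{itemize}

\begin{thm}\label{ThmGeneral}
Let $\Lambda\geq1$ be self-adjoint on $L^2(\R^n)$, with $C_0^\infty$ as a core. Let $A,B:L^2(\R^n)\to L^2(\R^m)$ have norm $\lesssim1$, and suppose that $A,B,A^*,B^*$ map $C_0^\infty$ into $C_0^\infty$. Assume that for some $\theta>0$ and $p$, and all $f,u\in C_0^\infty$,
\begin{itemize}
\item[\rm(H1)] $\|(e^{r\hX}-1)A\|+\|(e^{r\hY}-1)B\|\lesssim|r|^\theta$ for $X\in\sX$, $Y\in\sY$, and $|r|\leq1$;
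\item[\rm(H2)] $\|Af\|_*+\|Bf\|_*\lesssim\|\Lambda f\|$;
\item[\rm(H3)] $\|\Lambda A^*u\|+\|\Lambda B^*u\|\lesssim\|u\|+\sum_{V\in\sL_p}\|Vu\|$.
\end{itemize}
Then there is $\epsilon>0$ such that
\[
\|B^*A\,\Pi_\lambda\|+\|\Pi_\lambda B^*A\|\lesssim\lambda^{-\epsilon},\qquad\lambda\geq1.
\]
\end{thm}

We may and do assume $\theta\leq\frac12$.

\subsection{Flows}
In operator identities, $O(\delta)$ denotes an operator $S$ on $C_0^\infty$ with $\|Su\|\lesssim|\delta|\,\|u\|_*$.

\begin{lemma}\label{LemmaFlows}
Let $U,V\in\fg$, $V'=[U,V]$, and $|r|,|s|\leq1$. Then $\|e^{s\hV}u\|_*\lesssim\|u\|_*$, and
\begin{align}
e^{r\hU}\hV e^{-r\hU}&=\hV+r\hV'+O(r^2)=\hV+O(r),\label{EqnConj}\\
e^{r\hU}e^{s\hV}e^{-r\hU}&=e^{s\hV}e^{rs\hV'}+O\big(|rs|(|r|+|s|)\big)=e^{s\hV}+O(rs).\label{EqnComm}
\end{align}
\end{lemma}
\begin{proof}
The first claim follows from (H0) and Gronwall's inequality, since
\[
\widehat E_ie^{s\hV}u=e^{s\hV}\widehat E_iu+\int_0^se^{(s-\sigma)\hV}[\widehat E_i,\hV]e^{\sigma\hV}u\,d\sigma.
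\]
Consequently, multiplying on either side by one of these flows preserves $O(\delta)$. The second derivative in $r$ of the left side of \eqref{EqnConj} is $e^{r\hU}[\hU,\hV']e^{-r\hU}=O(1)$. Taylor's formula gives \eqref{EqnConj}.

Put $\Phi(s)=e^{r\hU}e^{s\hV}e^{-r\hU}$ and $\Psi(s)=e^{s\hV}e^{rs\hV'}$. By \eqref{EqnConj}, used twice,
\[
\frac d{ds}\Phi^{-1}\Psi=\Phi^{-1}\big(\hV+re^{s\hV}\hV'e^{-s\hV}-e^{r\hU}\hV e^{-r\hU}\big)\Psi=O(|rs|+r^2).
\]
Integration gives the first equality in \eqref{EqnComm}. The second follows from $e^{rs\hV'}=1+O(rs)$.
\end{proof}

\subsection{Induction on brackets}
For $0<h\leq1$ and $F\in C_0^\infty(\R^m)$, define
\[
\|F\|_\sX=\|F\|+h\|F\|_*+\max_{X\in\sX}\sup_{0<|r|\leq1}|r|^{-\theta}\|(e^{r\hX}-1)F\|,
\]
and define $\|G\|_\sY$ in the same way. Thus $\|F\|_\sX\leq1$ says that $F$ has frequency at most about $1/h$, and is H\"older continuous along $\sX$. Constants below do not depend on $h$.

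By \eqref{EqnComm}, $(e^{r\hX}-1)e^{s\hV}=e^{s\hV}(e^{r\hX}-1)+O(rs)$. Hence, for $V\in\fg$ and $|s|\leq1$,
\begin{equation}\label{EqnGrowth}
\|e^{s\hV}F\|_\sX\lesssim(1+|s|/h)\|F\|_\sX,
\end{equation}
and likewise for $\sY$. The next result is the heart of the proof.

\begin{prop}\label{PropKey}
For each $p$ there is $\epsilon\in(0,1]$ such that, for $V\in\sL_p$, integers $1\leq M\leq1/h$, and $|s|\leq Mh$,
\begin{equation}\label{EqnKey}
|\ip{(e^{s\hV}-1)F}{G}|\lesssim M^2h^\epsilon\|F\|_\sX\|G\|_\sY.
\end{equation}
\end{prop}
\begin{proof}
It suffices to treat $M=1$. The general case then follows from \eqref{EqnGrowth} and the identity
\[
e^{s\hV}-1=\sum_{i=0}^{M-1}(e^{s\hV/M}-1)e^{is\hV/M}.
\]
The assertion is symmetric in $(F,\sX)$ and $(G,\sY)$, since the adjoint of $e^{s\hV}$ is $e^{-s\hV}$. For $p=1$ it holds with $\epsilon=\theta$, by the definition of the norms.

Suppose that \eqref{EqnKey} holds for $V$, with exponent $\epsilon$. By symmetry, we need only deduce it for $V'=[X,V]$ with $X\in\sX$. Normalize $\|F\|_\sX=\|G\|_\sY=1$. Let $|\sigma|\leq h$, and set
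\[
F_1=(e^{\sigma\hV'}-1)F.
\]
By \eqref{EqnGrowth}, $\|F_1\|_\sX\lesssim1$. We must estimate $\ip{F_1}{G}$.

We claim that the translates of $F_1$ along $V$ are almost orthogonal:
\begin{equation}\label{EqnDecor}
|\ip{e^{s\hV}F_1}{F_1}|\lesssim(h/|s|)^\theta+|s|,\qquad h\leq|s|\leq1.
\end{equation}
Put $r=\sigma/s$, so that $|r|\leq h/|s|\leq1$. Since $|rs|\,\|F\|_*\leq1$, formula \eqref{EqnComm} gives
\[
\big\|e^{s\hV}F_1-\big(e^{r\hX}e^{s\hV}e^{-r\hX}F-e^{s\hV}F\big)\big\|\lesssim|r|+|s|.
\]
Therefore
\[
|\ip{e^{s\hV}F_1}{F_1}|\lesssim
\big|\ip{e^{s\hV}e^{-r\hX}F}{e^{-r\hX}F_1}-\ip{e^{s\hV}F}{F_1}\big|+|r|+|s|.
\]
The operator $e^{-r\hX}$ moves both $F$ and $F_1$ by at most a constant times $|r|^\theta$ in $L^2$. This proves \eqref{EqnDecor}.

Now let $M=\lfloor h^{-\epsilon/3}\rfloor$ and $F_2=M^{-1}\sum_{i=1}^Me^{ih\hV}F_1$. Expanding the square and using \eqref{EqnDecor},
\[
\|F_2\|^2\lesssim\frac1M\Big(1+\sum_{i=1}^M(i^{-\theta}+ih)\Big)\lesssim M^{-\theta}+Mh\lesssim h^{\theta\epsilon/3}.
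\]
On the other hand, the inductive hypothesis, applied to $F_1$ and $G$, gives
\[
|\ip{F_2-F_1}{G}|\lesssim M^2h^\epsilon\leq h^{\epsilon/3}.
\]
Thus $|\ip{F_1}{G}|\lesssim h^{\theta\epsilon/6}$, and the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{ThmGeneral}}
Enumerate $\sL_p$ as $V_1,\ldots,V_L$, and take $\epsilon$ from Proposition \ref{PropKey}. Given $0<h\leq1$, set
\[
M=\lfloor h^{-\epsilon/(L+2)}\rfloor,\qquad P_l=\frac1{Mh}\int_0^{Mh}e^{s\hV_l}\,ds.
\]
Note that $M^2h\leq1$. For $G\in C_0^\infty$, put $G'=P_1\cdots P_LG$. We show that $G'$ can replace $G$ in the pairing, and that it has lower frequency.

First, $G'-G=\sum_l(P_l-1)P_{l+1}\cdots P_LG$. By \eqref{EqnGrowth}, each $P_i$ multiplies $\|\cdot\|_\sY$ by at most a constant times $M$. Proposition \ref{PropKey} therefore gives
\begin{equation}\label{EqnReplace}
|\ip F{G'-G}|\lesssim M^{L+1}h^\epsilon\|F\|_\sX\|G\|_\sY\leq M^{-1}\|F\|_\sX\|G\|_\sY.
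\end{equation}
Second, $\hV_lP_l=(Mh)^{-1}(e^{Mh\hV_l}-1)$ has norm at most $2/(Mh)$. By \eqref{EqnConj}, $\hV_lP_i=P_i\hV_l+O(Mh)$. Moving $\hV_l$ to the right until it meets $P_l$, we get
\begin{equation}\label{EqnLower}
\|G'\|+\sum_l\|V_lG'\|\lesssim(Mh)^{-1}\|G\|+Mh\|G\|_*\lesssim(Mh)^{-1}\|G\|_\sY.
\end{equation}

Take $F=Af$ and $G=Bg$, with $f,g\in C_0^\infty$. By (H1) and (H2),
\[
\|F\|_\sX\lesssim\|f\|+h\|\Lambda f\|,\qquad\|G\|_\sY\lesssim\|g\|+h\|\Lambda g\|.
\]
By (H3) and \eqref{EqnLower},
\[
|\ip F{G'}|\leq\|\Lambda^{-1}f\|\,\|\Lambda A^*G'\|\lesssim(Mh)^{-1}\|\Lambda^{-1}f\|\,\|G\|_\sY.
\]
Combining this with \eqref{EqnReplace}, and writing $\epsilon'=\epsilon/(L+2)$, we obtain
\begin{equation}\label{EqnBilinear}
|\ip{Af}{Bg}|\lesssim h^{\epsilon'}\big(\|f\|+h\|\Lambda f\|+h^{-1}\|\Lambda^{-1}f\|\big)\big(\|g\|+h\|\Lambda g\|\big).
\end{equation}
Since $C_0^\infty$ is a core, this extends to all $f,g$ in the domain of $\Lambda$.

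Let $\Delta_i=\Pi_{2^i}-\Pi_{2^{i+1}}$, $i\geq0$. With $h=2^{-i}$, \eqref{EqnBilinear} shows that $\|\Delta_{i'}B^*A\Delta_i\|\lesssim2^{-\epsilon'i}$ for $i'\leq i$. The hypotheses are symmetric in $(A,\sX)$ and $(B,\sY)$, so in all cases
\[
\|\Delta_{i'}B^*A\Delta_i\|\lesssim2^{-\epsilon'\max(i,i')}.
\]
Summing over the pairs with $2^{\max(i,i')+1}>\lambda$ proves the theorem, with exponent $\epsilon'/2$.\qed

\section{Smoothing at one scale}\label{SecOneScale}
We return to Theorem \ref{ThmMain}. Constants may now depend on $\psi_1$, $\psi_2$, $\kappa$, and $\{\vs_j\}$. Choose $a'<a$ so that every $\vs_j$ is supported in $\{|t|\leq a'\}$. Let $\Sigma=\supp\psi_1\cup\supp\psi_2$, and choose a real $\chi\in C_0^\infty(\operatorname{int}K_0)$ equal to $1$ near $\Sigma$.

Let $\Lambda_j$ be the absolute value of the closure of the operator $f\mapsto(f,\chi Z^j_1f,\ldots,\chi Z^j_qf)$, defined on $C_0^\infty(\R^n)$. Then $\Lambda_j\geq1$ is self-adjoint, $C_0^\infty$ is a core, and
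\[
\|\Lambda_jf\|^2=\|f\|^2+\|\chi Z^jf\|^2.
\]
Define
\[
R_j(t)f(x)=\psi_1(x)\psi_2(\gamma^j_t(x))\kappa(2^{-j}t,x)f(\gamma^j_t(x)),\qquad
T_j=\int R_j(t)\vs_j(t)\,dt.
\]
A change of variables gives $R_j(t)^*g(y)=\beta_j(t,y)\,g((\gamma^j_t)^{-1}(y))$, where
\[
\beta_j(t,\gamma_t^j(x))=\overline{\psi_1(x)\psi_2(\gamma^j_t(x))\kappa(2^{-j}t,x)}\,\big/\det D\gamma^j_t(x).
\]
For $|t|\leq a'$, both amplitudes are smooth uniformly in $j$. They vanish unless both $x$ and $y=\gamma^j_t(x)$ lie in $\Sigma$. Let $R(t)$ denote either $R_j(t)$ or $R_j(t)^*$. Then $\|R(t)\|\lesssim1$, and Lemma \ref{LemmaTransport} and the product rule give
\begin{equation}\label{EqnR}
\|\Lambda_jR(t)f\|+\|\nabla_tR(t)f\|\lesssim\|f\|+\|Z^jf\|_{L^2(\Sigma)}\lesssim\|\Lambda_jf\|,\qquad|t|\leq a'.
\end{equation}

\begin{prop}\label{PropOneScale}
There is $\theta>0$ such that, for $j\in\sJ$, $X=\chi Z^j_l$, and $|r|\leq1$,
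\[
\|(e^{r\hX}-1)T_j\|+\|(e^{r\hX}-1)T_j^*\|\lesssim|r|^\theta.
\]
\end{prop}
\begin{proof}
We work on $\R^{N+n}$, with variables $(t,y)$. Choose a real cutoff $\omega$, supported in the interior of $B^N(a)\times\{\chi=1\}$, which equals $1$ on $\{|t|\leq a'\}\times\Sigma$. Choose a real $\eta\in C_0^\infty(B^N(a)\times\operatorname{int}K_0)$ equal to $1$ near $\supp\omega$. Define
\[
Af(t,y)=\omega(t,y)f(y),\qquad Bg(t,\cdot)=\overline{\vs_j(t)}\,R_j(t)^*g.
\]
Then
\[
A^*u=\int\omega(t,\cdot)u(t,\cdot)\,dt,\qquad B^*u=\int\vs_j(t)R_j(t)[u(t,\cdot)]\,dt,\qquad B^*A=T_j.
\]
With $Y=t\cdot\partial_t+W^j(t,y)$, we apply Theorem \ref{ThmGeneral} to
\[
\sX=(\eta\partial_{t_i})_i,\qquad\sY=(\eta Y),\qquad E=(\eta\partial_{t_i},\eta Z^j_l)_{i,l},\qquad\Lambda=\Lambda_j.
\]

\emph{(H0).} Consider finite sums of fields $\eta bV$, where $b$ is smooth uniformly in $j$, and $V$ is either some $\partial_{t_i}$ or a bracket as in Lemma \ref{LemmaDom}. By the product rule, these sums form a Lie algebra, and it contains $\sX$, $\sY$, and $E$. By Lemma \ref{LemmaDom}, each of them, applied to $u$, is pointwise $\lesssim|\eta|(|\nabla_tu|+|Z^ju|)$.

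\emph{(H1).} The fields $\partial_{t_i}$ annihilate $f(y)$. The field $Y$ is tangent to the curves $s\mapsto(st,\gamma^j_{st}(x))$, and so it annihilates $g((\gamma^j_t)^{-1}(y))$. Thus $\widehat{\eta\partial_{t_i}}A$ and $\widehat{\eta Y}B$ are uniformly bounded on $L^2$. This gives (H1) with exponent $1$.

\emph{(H2).} This is clear for $A$, and follows from \eqref{EqnR} for $B$.

\emph{(H3).} Differentiating under the integral for $A^*$, and using \eqref{EqnR} for $B^*$, we have
\[
\|\Lambda_jA^*u\|+\|\Lambda_jB^*u\|\lesssim\|u\|+\|Z^ju\|_{L^2(\supp\omega)}.
\]
By Lemma \ref{LemmaSpan}, we may replace $Z^j$ on the right by the list $V_l(t)$. Now
\[
[\partial_{t_i},Y]-\partial_{t_i}=\partial_{t_i}W^j,\qquad
[\partial_{t_i},\partial_t^\alpha W^j]=\partial_{t_i}\partial_t^\alpha W^j.
\]
Hence, near $\supp\omega$, each $\partial_t^\alpha W^j$ with $\alpha\neq0$ agrees with a fixed Lie polynomial in $\sX\cup\sY$. The same is then true of each $V_l(t)$. This gives (H3), with $p$ independent of $j$.

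The theorem yields $\|\Pi_\lambda T_j\|+\|\Pi_\lambda T_j^*\|\lesssim\lambda^{-\epsilon}$. For $X=\chi Z^j_l$, we have $\|(e^{r\hX}-1)f\|\lesssim|r|\,\|\Lambda_jf\|$ on the core, and hence on the domain of $\Lambda_j$. Splitting the identity as $\Pi_\lambda+(1-\Pi_\lambda)$, we bound the left side of the proposition by a constant times $\lambda^{-\epsilon}+|r|\lambda$. Take $\lambda=|r|^{-1/2}$.
\end{proof}

\section{Completion of the proof}\label{SecCompletion}
\begin{prop}\label{PropAO}
There is $\epsilon>0$ such that, for $j,k\in\sJ$,
\[
\|T_k^*T_j\|+\|T_kT_j^*\|\lesssim2^{-\epsilon|j-k|_\infty}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{ThmMain} given Proposition \ref{PropAO}]
The Cotlar-Stein lemma \cite[Chapter VII, Section 2]{Stein} states that a finite sum of operators has norm at most $C$ if
\[
\sup_j\sum_k\|T_k^*T_j\|^{1/2}\leq C\quad\text{and}\quad\sup_j\sum_k\|T_kT_j^*\|^{1/2}\leq C.
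\]
So the finite sums of the $T_j$ are uniformly bounded on $L^2$. For $f\in C_0^\infty$, the series $\sum_jT_jf(x)$ converges to $Tf(x)$ at each $x$. Fatou's lemma gives $\|Tf\|\lesssim\|f\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropAO}]
We may assume $j\neq k$. Let $j_0=j\wedge k\in\sJ$. Interchanging $j$ and $k$ replaces the two operators by their adjoints, so we may also assume $|j-j_0|_\infty=|j-k|_\infty$. Let $(A,B)$ be either $(T_j,T_k)$ or $(T_j^*,T_k^*)$. We must estimate $B^*A$.

Observe that
\begin{equation}\label{EqnRescale}
R_j(t)=R_{j_0}(2^{j_0-j}t),\qquad|2^{j_0-j}t|\leq|t|,
\end{equation}
and similarly for $k$. We apply Theorem \ref{ThmGeneral} on $\R^n$, with
\[
\sX=\chi Z^j,\qquad\sY=\chi Z^k,\qquad E=\chi Z^{j_0},\qquad\Lambda=\Lambda_{j_0}.
\]
Each entry of $\sX$ or $\sY$ is an entry of $E$ times a constant in $(0,1]$. Thus (H0) follows from Lemma \ref{LemmaDom} at scale $j_0$, as in the previous proof. Hypothesis (H1) is Proposition \ref{PropOneScale}. By \eqref{EqnRescale} and \eqref{EqnR} at scale $j_0$, each $S\in\{A,B,A^*,B^*\}$ satisfies
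\[
\|\Lambda Su\|\lesssim\|u\|+\|Z^{j_0}u\|_{L^2(\Sigma)}.
\]
This gives (H2), since $\|u\|_*\approx\|\Lambda u\|$.

For (H3), let $l\leq q_0$. Since $d_l$ has only one nonzero component, $j_0\cdot d_l$ equals either $j\cdot d_l$ or $k\cdot d_l$. Hence $Z^{j_0}_l$ equals either $Z^j_l$ or $Z^k_l$. By (A1), every $Z^{j_0}_l$, $l\leq q$, therefore agrees near $\Sigma$ with a member of $\sL_p$, where $p$ is the greatest length of a bracket in (A1). This gives (H3), and we conclude that
\begin{equation}\label{EqnHigh}
\|B^*A\,\Pi_\lambda\|\lesssim\lambda^{-\epsilon}.
\end{equation}

It remains to treat low frequencies. Take $I$ from Lemma \ref{LemmaCancel}, applied to $j$ and $j_0$, and put $\zeta=2^{-c|j-k|_\infty}$. Let $t'$ be $t$ with the coordinates in $I$ set to zero. Since $\int\vs_j\,dt_I=0$,
\[
T_j=\int\big[R_{j_0}(2^{j_0-j}t)-R_{j_0}(2^{j_0-j}t')\big]\vs_j(t)\,dt,
\qquad|2^{j_0-j}(t-t')|\leq\zeta|t|.
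\]
The bound for $\nabla_tR$ in \eqref{EqnR}, applied to this formula or to its adjoint, gives $\|Af\|\lesssim\zeta\|\Lambda f\|$. Hence $\|A(1-\Pi_\lambda)\|\lesssim\zeta\lambda$. Together with \eqref{EqnHigh},
\[
\|B^*A\|\lesssim\lambda^{-\epsilon}+\zeta\lambda.
\]
The choice $\lambda=\zeta^{-1/2}$ finishes the proof.
\end{proof}

\section{Kernels revisited}\label{SecKernelsII}
This section is not needed for the proof. It explains the convention \eqref{EqnChain}.

When $\preceq$ is transitive, \eqref{EqnChain} is automatic. This is the case for $C=1$, which covers the class $\widetilde\sK$ of \cite[Section 4.1]{St12}. It is also automatic, for every $C$, when $\sA=[0,1]^\nu$ or $\sA=\{\delta_1\geq\cdots\geq\delta_\nu\}$, the sets which give product and flag kernels. Indeed, in these two cases $k_{\mu+1},\ldots,k_\nu$ may be made arbitrarily large without leaving $\sJ$. So for non-minimal $\mu$, the relation $\mu\preceq\mu'$ forces $\mu'\leq\mu$, and a descending chain must stop at a terminal index.

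For general $\sA$ and $C>1$, the relation can have cycles, and then \eqref{EqnChain} cannot be omitted. To see this, let $\mathbf 1=(1,1,1)$ and
\[
\Gamma=\{v\in[0,\infty)^3:v_1\leq2v_2,\ v_2\leq2v_3,\ v_3\leq2v_1\}.
\]
This convex cone is closed under coordinatewise maxima. Hence
\[
\sJ=\big\{(4i\mathbf 1-v,\,m):i\geq1,\ v\in\Gamma\cap\{0,\ldots,4\}^3,\ m\in\N\big\}\subset\N^4
\]
is closed under minima. Take $\sA=\{2^{-j}:j\in\sJ\}$ and $C=2$. At $j=(4i\mathbf 1,m)$ with $m\geq1$, we have $1\preceq2\preceq3\preceq1$. The choices $v=(1,4,2)$, $(2,1,4)$, $(4,2,1)$ show that none of these relations can be reversed, and the index $4$ is related to no other. Thus only $4$ is terminal.

Let $N=n=2$, $e_1=(1,0,0,0)$, $e_2=(0,0,0,1)$, and $\gamma_t(x)=x-t$. Then (A1) and (A2) hold. Choose nonzero $\varphi_1,\varphi_2\in C_0^\infty(\R)$ with small supports, such that $\int\varphi_1=1$, $\int\varphi_2=0$, and the Fourier transform $\mathcal F\varphi_2$ is nonnegative. The series
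\[
K(t)=\sum_{1\leq i\leq m}2^{4i+m}\varphi_1(2^{4i}t_1)\varphi_2(2^mt_2)
\]
converges absolutely against smooth functions, each term being $O(2^{-m})$. It meets every requirement of Definition \ref{DefnKernel} except \eqref{EqnChain}. However,
\[
\mathcal FK(0,\xi)=\sum_{m\geq1}m\,\mathcal F\varphi_2(2^{-m}\xi)
\]
is unbounded. So convolution with $K$ is unbounded on $L^2$, and by translation invariance so is \eqref{EqnIntro} when $\psi=1$ on an open set.

\begin{thebibliography}{CNSW99}

\bibitem[AGV26]{AGV} P.~Alphonse, B.~Guelmame, and J.~Vovelle, \emph{A quantitative averaging lemma for spatially dependent vector fields}, arXiv:2604.15884.

\bibitem[CNSW99]{CNSW} M.~Christ, A.~Nagel, E.~M. Stein, and S.~Wainger, \emph{Singular and maximal Radon transforms: analysis and geometry}, Ann. of Math. (2) \textbf{150} (1999), 489--577.

\bibitem[Cor31]{vdC} J.~G. van der Corput, \emph{Diophantische Ungleichungen. I. Zur Gleichverteilung modulo Eins}, Acta Math. \textbf{56} (1931), 373--456.

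\bibitem[G\'er89]{Ge} P.~G\'erard, \emph{Compacit\'e par compensation et r\'egularit\'e 2-microlocale}, S\'eminaire \'Equations aux d\'eriv\'ees partielles (Polytechnique), 1988--1989, exp.~6.

\bibitem[GG92]{GG} P.~G\'erard and F.~Golse, \emph{Averaging regularity results for PDEs under transversality assumptions}, Comm. Pure Appl. Math. \textbf{45} (1992), 1--26.

\bibitem[Gre01]{Gr} M.~Greenblatt, \emph{A method for proving $L^p$-boundedness of singular Radon transforms in codimension 1}, Duke Math. J. \textbf{108} (2001), 363--393.

\bibitem[H\"or67]{Ho} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem[Koh73]{Ko} J.~J. Kohn, \emph{Pseudo-differential operators and hypoellipticity}, Proc. Sympos. Pure Math. \textbf{23}, Amer. Math. Soc., 1973, 61--69.

\bibitem[Mau57]{Ma} F.~I. Mautner, \emph{Geodesic flows on symmetric Riemann spaces}, Ann. of Math. (2) \textbf{65} (1957), 416--431.

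\bibitem[SS11]{SS11} E.~M. Stein and B.~Street, \emph{Multi-parameter singular Radon transforms}, Math. Res. Lett. \textbf{18} (2011), 257--277; arXiv:1012.2610.

\bibitem[SS13]{SS13} E.~M. Stein and B.~Street, \emph{Multi-parameter singular Radon transforms II: the $L^p$ theory}, Adv. Math. \textbf{248} (2013), 736--783; arXiv:1105.4590.

\bibitem[Ste93]{Stein} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem[Str11]{St11} B.~Street, \emph{Multi-parameter Carnot-Carath\'eodory balls and the theorem of Frobenius}, Rev. Mat. Iberoam. \textbf{27} (2011), 645--732; arXiv:0901.2910.

\bibitem[Str12]{St12} B.~Street, \emph{Multi-parameter singular Radon transforms I: the $L^2$ theory}, J. Anal. Math. \textbf{116} (2012), 83--162; arXiv:1005.4400.

\bibitem[Str15]{St15} B.~Street, \emph{Sobolev spaces associated to singular and fractional Radon transforms}, arXiv:1503.00751.

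\end{thebibliography}

\end{document}
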